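# Collapse and spreading of three-dimensional solitons in random media with a Kolmogorov-type spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the three-dimensional cubic nonlinear Schrödinger equation with a multiplicative random term that is white in time and homogeneous in space. The spatial spectrum is arbitrary, provided it decays at least as fast as the one that gives the Kolmogorov 5/3 law for the structure function. In the Kolmogorov case the Hamiltonian is pumped at an infinite rate, and the known virial arguments fail. We separate the short-wave radiation from the field and derive balance equations for the remainder that hold up to the singularity. They show that collapse survives in such media. For the exact fundamental soliton and noise amplitude $\varepsilon\to0$, we find the limiting law of the field and its moments of every order, even and odd, over the realizations not yet collapsing. The soliton collapses with probability tending to $1/2$, at a time $\mu^{-1}\ln(1/\varepsilon G)+O(1)$, where $\mu$ is its instability growth rate and $G$ is an explicit Gaussian variable. Otherwise it spreads out.

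## I. Introduction

Whether the fluctuations of a medium can stop wave collapse is an old question in optics and plasma physics. For the nonlinear Schrödinger (NLS) equation in a homogeneous medium, collapse is usually established by the virial identity [1]. Averaged versions of this identity were applied to random media in Refs. [2,3]. One-dimensional simulations suggest that spatially uncorrelated noise can arrest collapse [4], so the roughness of the medium matters.

Lashkin [5], extending a method of Besieris [6], computed the even moments of the field in two and three dimensions for a noise correlator that is exactly quadratic in space. Using variational profiles, he found that solitons spread out and do not collapse in the sense of averages. Other correlators, including the Kolmogorov one, lie outside that method, and the odd moments were left unevaluated. In the effective model of Ref. [5], each realization of the intensity is a rigidly displaced copy of a deterministic one. The medium therefore cannot deform a soliton or trigger its instability.

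Rigorous results on collapse are available for smooth media. De Bouard and Debussche [7] proved that nondegenerate noise causes supercritical collapse with positive probability. Millet and Roudenko [8] obtained collapse with positive probability below the ground-state threshold for weak noise. Fan and Wang [9] bounded the probability of early collapse, and log-log collapse in the critical case was constructed in Ref. [10]. These works require noise that keeps the Hamiltonian finite, which excludes the 5/3 law. To our knowledge, no proof of collapse is known for such rough noise, and the collapse probability of the soliton has not been determined even for smooth noise.

In the present paper we solve both problems in three dimensions for weak noise. We prove that the deterministic collapse criterion of Refs. [11,12] remains valid with probability tending to one. We then show that the fundamental soliton follows its unstable manifold with a Gaussian amplitude. This gives the moments, the collapse probability $1/2$ and the collapse time.

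Several ingredients are borrowed. Splitting a field into a rough linear part and a smoother remainder goes back to Refs. [13,14]. The variational inequality of Sec. V is due to Banica [15] and to Duyckaerts and Roudenko [12]. The unstable manifold was constructed in Ref. [16], and Gaussian selection at an unstable equilibrium is classical in finite dimensions [17]. The new elements are the particular splitting of Sec. III and the estimates of Sec. IV.

Section II specifies the model, and Sec. III replaces it by an equivalent system. The balance equations are derived in Sec. IV and the collapse criterion in Sec. V. Section VI treats the soliton, and Sec. VII concludes. The radiation is estimated in the Appendix.

## II. Basic equations

For $x\in\mathbb R^3$ we consider

$$i\partial_t\varphi+\Delta\varphi+|\varphi|^2\varphi+\varepsilon\,\xi(x,t)\varphi=0,\qquad \varphi(x,0)=\varphi_0(x). \tag{1}$$

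The product is understood in the Stratonovich sense, and $\xi=\partial_tW$ is a real zero-mean Gaussian field with

$$\langle\xi(x,t)\xi(x',t')\rangle=A(x-x')\,\delta(t-t'),\qquad A(x)=\int e^{ik\cdot x}m(k)\,dk. \tag{2}$$

The spectrum $m\ge0$ is even and nonzero. We assume only that

$$\gamma\equiv A(0)\le m_0,\qquad m(k)\le m_0|k|^{-14/3}. \tag{3}$$

For example, $m\propto(1+k^2)^{-7/3}$ gives the Kolmogorov law $A(0)-A(x)\sim|x|^{5/3}$ at small $x$. An inner scale may be present or absent.

With $F=|\varphi|^2\varphi$, the Itô form of Eq. (1) is

$$d\varphi=\left(i\Delta\varphi+iF-\tfrac12\varepsilon^2\gamma\varphi\right)dt+i\varepsilon\varphi\,dW. \tag{4}$$

The norm $\mathcal N=\int|\varphi|^2dx$ is conserved. The mean Hamiltonian grows at the rate $\varepsilon^2\mathcal N\int k^2m\,dk$, which is infinite in the Kolmogorov case.

We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, $w=1+|x|$, and $U=\|\varphi\|_4^4$. We use the spaces $\Sigma$ and $X$ with norms

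$$\|v\|_\Sigma=\|\nabla v\|+\|wv\|,\qquad \|z\|_X=\|z\|+\|wz\|_\infty+\|\nabla z\|_\infty .$$

The initial field $\varphi_0\in\Sigma$ is deterministic and nonzero. Throughout, $\varepsilon$ is small and

$$T=\varepsilon^{-1/100},\qquad \eta=\varepsilon^{9/10},\qquad q=100.$$

Constants in $\lesssim$ and $O(\cdot)$ do not depend on $\varepsilon$. In Secs. II–V they depend on $m$ only through $m_0$. "With high probability" means outside an event of probability $O(1/T)$.

We shall often use the following fact. Let $M$ be a continuous local martingale in a Hilbert space, with $M(0)=0$ and quadratic variation $\varepsilon^2\mathcal V(t)$. Then, with high probability,

$$|M(t)|\le\eta\,[1+\mathcal V(t)]^{0.55}\quad\text{for all }t. \tag{5}$$

To see this, stop $M$ when $1+\mathcal V=2^{n+1}$ and apply Doob's inequality. The probability that Eq. (5) fails is $\lesssim(\varepsilon/\eta)^2\sum_n2^{-n/10}$.

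## III. Effective nonlinear stochastic system

Divide the wave numbers into shells $K/2<|k|\le K$ for $K=2,4,\dots$, and the ball $|k|\le1$ for $K=1$. Then $W=\sum_KW_K$, where the $W_K$ are independent and have spectra $m_K$ with

$$\int m_K\,dk\lesssim K^{-5/3},\qquad \sup m_K\lesssim K^{-14/3}\quad(K\ge2).$$

Let $S_K$ be a smooth Fourier cutoff that equals one below the wave number $K^{1/4}$ and vanishes above $2K^{1/4}$. We seek $\varphi=v+z$, where $z(0)=0$, $v(0)=\varphi_0$, and

$$dz=\left(i\Delta-\tfrac12\varepsilon^2\gamma\right)z\,dt+i\varepsilon\sum_K(z+S_Kv)\,dW_K, \tag{6}$$

$$dv=\left(i\Delta-\tfrac12\varepsilon^2\gamma\right)v\,dt+iF\,dt+i\varepsilon\sum_K(1-S_K)v\,dW_K. \tag{7}$$

The sum of these equations is Eq. (4). The field $z$ collects the scattering of long waves into much shorter ones, which is the process responsible for the infinite pumping.

Each $W_K$ is a superposition of the modes $\chi=\cos k\cdot x$ and $\chi=\sin k\cdot x$ with independent Brownian amplitudes $\beta$. Let $\sum'$ denote summation over $K$ and over the two modes, with integration against $m_K\,dk$. The noise in Eq. (7) is then $i\varepsilon\sum'g\,d\beta$, where $g=\chi(1-S_K)v$. Since $\|(1-S_K)v\|\lesssim K^{-1/4}\|\nabla v\|$, we have

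$$\begin{gathered}\sum{}'\|g\|^2\lesssim\|v\|^2,\qquad \sum{}'\|xg\|^2\lesssim\|wv\|^2,\\ \sum{}'\|\nabla g\|^2\lesssim\sum_KK^{-5/3}(K^{3/2}+1)\|\nabla v\|^2\lesssim\|\nabla v\|^2 .\end{gathered} \tag{8}$$

The radiation need not belong to $H^1$. However, short waves leave their source quickly, so the gradient of $z$ is small pointwise. The Appendix shows that for any adapted $v$ the linear equation (6) has a solution, continuous in $X$, such that

$$\begin{gathered}\Big\langle\sup_{t\le T}\|z\|_X^q\Big\rangle^{1/q}\lesssim\varepsilon T^2[v],\\ [v]=\Big\langle\sup_{t\le T}\|v\|^q\Big\rangle^{1/q}+\Big\langle\int_0^T\|wv\|^qdt\Big\rangle^{1/q}.\end{gathered} \tag{9}$$

No derivative of $v$ enters this bound, so it remains useful while $v$ collapses.

Local solvability now follows by the usual method. For $v\in\Sigma$ and $z\in X$ we have $\varphi\in L^2\cap L^6$. Hence $F$, $\nabla F$ and $xF$ belong to $L^{6/5}+L^2$ and depend polynomially on $(v,z)$. By the endpoint Strichartz estimate [18], the Duhamel integral maps $L^2_t(L^{6/5}+L^2)$ into $C_tL^2$ on bounded intervals. Together with Eqs. (8) and (9), this makes Eq. (7), with a truncated nonlinearity, a contraction in $L^q(\Omega;C_t\Sigma)$ on short intervals.

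We thus obtain a solution up to the time $T^*$ at which $\|v\|_\Sigma+\|z\|_X$ becomes unbounded. We put $T^*=\infty$ if this does not happen on $[0,T]$.

The field $\varphi$ does not depend on the splitting. Indeed, solutions of Eq. (4) are unique in $C_tL^2\cap L^\infty_tL^4$. This follows by estimating the difference of two solutions in $L^\infty_tL^2\cap L^{8/3}_tL^4$ with the deterministic and stochastic Strichartz estimates [18,19]. By *collapse* we mean that $U(t)$ is unbounded as $t\uparrow T^*$.

## IV. Balance equations

We introduce a modified Hamiltonian, the current and the virial quantities,

$$H=\|\nabla v\|^2-\tfrac12U,\qquad j=\operatorname{Im}(\bar v\nabla v),\qquad J=\int x\cdot j\,dx,\qquad I=\|xv\|^2 .$$

The kinetic part of $H$ involves only $v$, while the potential part involves the whole field. Errors will be measured by the increasing function $b$ defined by

$$b(0)=1,\qquad \dot b=1+\|\nabla v\|^2+U .$$

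Let $R=C_0T^2$, with $C_0$ to be chosen. We first work before $\min(T,T^*)$ and before the first time $\theta$ at which one of the inequalities

$$\|z\|_X<1,\qquad 1+I<R\,b^{1/q},\qquad \int_0^tb^{1/2}ds<R \tag{10}$$

fails. On this interval $\|v\|\lesssim1$ and $\int\|wv\|^qdt\lesssim R^{q/2+1}$. Applying Eq. (9) to $v$ cut off at the end of the interval, we find that $\|z\|_X\le\eta$ with high probability.

It suffices to derive the identities below for smooth data and finitely many shells. All their terms are continuous on $\Sigma\times X$, and the approximate solutions converge in that space because the sums over $K$ converge with a power to spare.

Itô's formula applied to Eq. (7) gives

$$\begin{aligned}dj={}&\Big[-2\operatorname{div}\operatorname{Re}(\nabla\bar v\otimes\nabla v)+\tfrac12\nabla\Delta|v|^2+\nabla\operatorname{Re}(\bar vF)-\tfrac12\nabla|\varphi|^4\\&\quad+2\operatorname{Re}(\bar F\nabla z)+\varepsilon^2\Big(\sum{}'\operatorname{Im}(\bar g\nabla g)-\gamma j\Big)\Big]dt\\&+\varepsilon\sum{}'\big[\nabla\operatorname{Re}(\bar vg)-2\operatorname{Re}(\bar g\nabla v)\big]d\beta .\end{aligned} \tag{11}$$

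The noise does not act on $|\varphi|^2$ directly, so $dU=4\operatorname{Im}\int\nabla\bar F\cdot\nabla\varphi\,dx\,dt$. Consequently,

$$\begin{aligned}dH&=r_H\,dt+dM_H,\\ dJ&=\left(2H-\tfrac12U+r_J\right)dt+dM_J,\\ dI&=(4J+r_I)\,dt+dM_I .\end{aligned} \tag{12}$$

Here $M_H$, $M_J$, $M_I$ are local martingales. By Eq. (8), the remainders are

$$\begin{aligned}r_H&=-2\operatorname{Im}\int\nabla\bar F\cdot\nabla z\,dx+O(\varepsilon^2\dot b),\\ r_J&=\operatorname{Re}\int\bar F\,(3z+2x\cdot\nabla z)\,dx+O\big(\varepsilon^2(\dot b+I)\big),\\ r_I&=-2\operatorname{Im}\int|x|^2|\varphi|^2\,\bar vz\,dx+O\big(\varepsilon^2(1+I)\big).\end{aligned}$$

Use $|\nabla F|\lesssim|\varphi|^2(|\nabla v|+|\nabla z|)$, the bound $\|z\|_X\le\eta$, and the Cauchy–Schwarz inequality. This gives

$$|r_H|\lesssim\eta\dot b,\qquad |r_J|\lesssim\eta(\dot b+I),\qquad |r_I|\lesssim\eta\big(\sqrt{I\dot b}+1+I\big). \tag{13}$$

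Equation (8) also gives $\dot{\mathcal V}_I\lesssim(1+I)^2$ and $\dot{\mathcal V}_J\lesssim(1+I)\dot b$. Hence, by Eqs. (5) and (10), $|M_I|\lesssim\eta R^2$ and $|M_J|\lesssim\eta Rb$.

The delicate term is

$$dM_H=2\varepsilon\sum{}'\Big[\int\nabla\chi\cdot j\,dx-\operatorname{Re}\int i\,\nabla\bar v\cdot\nabla(\chi S_Kv)\,dx\Big]d\beta .$$

The shell $K=1$ contributes $O(\dot b)$ to $\dot{\mathcal V}_H$. For $K\ge2$ we use Plancherel's theorem. Since $\|S_Kv\|_\infty^2\lesssim K^{3/4}$, the second integral contributes $\lesssim\sum_KK^{-14/3+2+3/4}\|\nabla v\|^2\lesssim\dot b$. Since $k^2m\lesssim|k|^{-8/3}$, the first contributes $\lesssim\|j\|^2_{H^{-4/3}}$. Thus

$$\dot{\mathcal V}_H\lesssim\dot b+\|j\|^2_{H^{-4/3}} . \tag{14}$$

We estimate the current in two ways. Let $P_L$, $L=1,2,4,\dots$, be the smooth dyadic Fourier projections. The Bernstein and Hölder inequalities give

$$\|P_Lj\|\lesssim L^{3/4}\|v\|_4\|\nabla v\|\lesssim L^{3/4}\,\dot b^{\,3/4}. \tag{15}$$

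For the second estimate we integrate Eq. (11) in time. Every drift term except $\frac12\nabla\Delta|v|^2$ is a function of $L^1$ norm $O(\dot b)$, or a first derivative of one. The remaining term is the Laplacian of $\frac12\nabla|v|^2$, whose $L^{3/2}$ norm is $O(\dot b)$. The projection $P_L$ of the drift therefore has $L^2$ norm $O(L^{5/2}\dot b)$.

The martingale in Eq. (11) takes values in $H^{-2}$ and has $\dot{\mathcal V}\lesssim\dot b$, because $\|\bar vg\|_{3/2}+\|\bar g\nabla v\|_1\lesssim\|g\|\,\|\nabla v\|$. With Eq. (5) and $j(0)\in L^1$, we obtain

$$\|P_Lj\|\lesssim L^{5/2}\,b. \tag{16}$$

Combining Eqs. (15) and (16),

$$\|j\|^2_{H^{-4/3}}\lesssim\sum_L\min\big(L^{7/3}b^2,\;L^{-7/6}\,\dot b^{\,3/2}\big)\lesssim b^{2/3}\,\dot b . \tag{17}$$

The right-hand side is linear in $\dot b$ and can be integrated. For a structure function $|x|^\nu$ the same calculation gives the power $\dot b^{\,3(4-\nu)/7}$, so the Kolmogorov exponent is exactly the endpoint of this argument.

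We find $\mathcal V_H\lesssim b^{5/3}$, and Eq. (5) gives $|M_H|\lesssim\eta b^{11/12}$. Altogether,

$$\begin{aligned}H(t)&=H(0)+O(\eta b),\\ J(t)&=J(0)+\int_0^t\left(2H-\tfrac12U\right)ds+O(\eta T^4b),\\ I(t)&=I(0)+4\int_0^tJ\,ds+O(\eta T^4b).\end{aligned} \tag{18}$$

It remains to remove the stopping time $\theta$. In this step $c$ and $C$ do not depend on $C_0$, provided $\varepsilon$ is small enough. From $\|\nabla v\|^2=H+U/2$ we have

$$\dot b\lesssim1+\eta b+U. \tag{19}$$

Hence $b\le CT+C\int_0^tU\,ds$, and the second line of Eq. (18) gives $J\le CT-cb$.

The function $\tilde I=2+I-M_I$ is absolutely continuous and lies between $1+I$ and $3+I$. We have $C\eta\sqrt{\tilde I\dot b}\le cb+C'\eta^2\tilde I\dot b/b$, and Eq. (10) gives $C\eta\tilde I\le cb$. Equations (12) and (13) then yield

$$\frac{d\tilde I}{dt}\le CT-2cb+\frac{\tilde I\,\dot b}{q\,b}.$$

Multiplying by $b^{-1/q}$ and integrating, we get

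$$\tilde I\,b^{-1/q}+2c\int_0^tb^{1/2}ds\le CT^2. \tag{20}$$

For large $C_0$, none of the inequalities (10) can therefore fail. We conclude that, with high probability, Eqs. (18)–(20) and the bound $\|z\|_X\le\eta$ hold for all $t<\min(T,T^*)$. From now on we work on this event.

If $U$ stays bounded, Eqs. (19) and (20) bound $\|v\|_\Sigma$. Thus $T^*\le T$ means collapse. Moreover, $b\lesssim T$ as long as $U\lesssim1$.

## V. Deterministic stationary solution and the collapse criterion

The fundamental soliton is $e^{it}Q$, where $Q>0$ is the radial decaying solution of $\Delta Q-Q+Q^3=0$. It satisfies $\|\nabla Q\|^2=3\|Q\|^2$ and $\|Q\|_4^4=4\|Q\|^2$. It also gives equality in the sharp inequality $\|f\|_4^4\le C_{GN}\|f\|\,\|\nabla f\|^3$ [16]. Define

$$H_c=\|Q\|^4/\mathcal N,\qquad U_c=4H_c .$$

The sharp inequality says that $\|f\|^2=\mathcal N$ and $\|f\|_4^4=U_c$ imply $\|\nabla f\|^2\ge3H_c$.

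Take $0\le t_0\le T/2$ and $\tau_0\ne0$ with $|\tau_0|\lesssim1$. Put $\tau=\tau_0-(t-t_0)$ and

$$\Psi=\tau^2H+\tau J+\tfrac14I=\tau^2\Big(\big\|\nabla\big(e^{i|x|^2/4\tau}v\big)\big\|^2-\tfrac12U\Big).$$

The $L^2$ and $L^4$ norms of $v$ and $\varphi$ differ by $O(\eta)$. Hence

$$\Psi\ge\tau^2H_c-O(\eta T^2)\quad\text{whenever }U=U_c. \tag{21}$$

On the other hand, Eq. (18) gives

$$\Psi(t)=\Psi(t_0)-\tfrac12\int_{t_0}^t\tau U\,ds+O(\eta T^6b).$$

Suppose that, for some $\delta>0$ independent of $\varepsilon$,

$$\tau_0\,[U(t_0)-U_c]>0,\qquad \Psi(t_0)\le\tau_0^2H_c-\delta. \tag{22}$$

As long as $\tau(U-U_c)\ge0$, we then have

$$\Psi(t)\le\tau^2H_c-\delta+O(\eta T^6b). \tag{23}$$

By Eqs. (21) and (23), $U$ cannot reach $U_c$ while $\eta T^6b$ is small and $\tau$ keeps its sign. There are two cases.

(i) Let $\tau_0>0$, and assume that $T^*>t_0+\tau_0+1/T$. Since $b$ increases, Eq. (20) gives $b(t_0+\tau_0)\lesssim T^6$. The error in Eq. (23) is then $O(\eta T^{12})\to0$, and Eq. (23) holds until $\tau=0$. There it gives $I<0$, which is impossible. Hence collapse occurs, with $T^*\le t_0+\tau_0+1/T$.

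(ii) Let $\tau_0<0$ and $b(t_0)\lesssim T$. While $U\le U_c$ we have $b\lesssim T$, so the error is again negligible. Hence $U<U_c$ on $[t_0,T]$, and there is no collapse on this interval.

Taking $t_0=0$ in case (i) gives our first result.

**Collapse criterion.** *Let the spectrum satisfy Eq. (3). Suppose that $\varphi_0\in\Sigma$ and that, for some $\tau_0>0$,*

$$\|\varphi_0\|_4^4>U_c,\qquad \big\|\nabla\big(e^{i|x|^2/4\tau_0}\varphi_0\big)\big\|^2-\tfrac12\|\varphi_0\|_4^4<H_c. \tag{24}$$

*Then the solution of Eq. (1) collapses no later than $\tau_0+\varepsilon^{1/100}$, with probability $1-O(\varepsilon^{1/100})$.*

Taking $\tau_0$ large, we see that Eq. (24) covers all data with $H<H_c$ and $U>U_c$. These include $(1+\delta)Q$ for every $\delta>0$ and all data with $H\le0$. In particular, they include any localized vortex soliton whose intensity is multiplied by $3/2$ or more, since stationary solutions have $\|\nabla\varphi\|^2=3U/4$.

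The criterion also applies to a fixed medium of arbitrary strength. Rescaling the packet $\sqrt\lambda\,\varphi_0(\sqrt\lambda x)$ to unit size replaces $\varepsilon$ by $\varepsilon/\sqrt\lambda$ and $m(k)$ by $\lambda^{3/2}m(\sqrt\lambda k)$. For $\lambda\ge1$ this preserves Eq. (3). If $\varphi_0$ satisfies Eq. (24), the packet therefore collapses with probability tending to one as $\lambda\to\infty$.

## VI. Averaged observables for the fundamental soliton

Now let $\varphi_0=Q$, which lies on the boundary of the region (24). Writing $\varphi=e^{it}(Q+h)$ with $h=h_1+ih_2$, the linearized deterministic equation is

$$\begin{gathered}\partial_th=\mathcal Lh\equiv\mathcal L_-h_2-i\mathcal L_+h_1,\\ \mathcal L_+=1-\Delta-3Q^2,\qquad\mathcal L_-=1-\Delta-Q^2 .\end{gathered}$$

We use three facts from Ref. [16] (Theorem 2 and Secs. 2.4 and 3), with time reversed.

(a) $\mathcal L$ has simple eigenvalues $\pm\mu$, $\mu>0$, with radial Schwartz eigenfunctions $Y=Y_1+iY_2$ and $\bar Y$. Its kernel is spanned by $iQ$ and the $\partial_nQ$. One has $\int QY_1=0$, and $Y$ can be normalized so that $2\int Y_1Y_2=1$ and $c_1\equiv\int Q^3Y_1>0$.

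(b) The conserved form $\int(h_1\mathcal L_+h_1+h_2\mathcal L_-h_2)$ is coercive in $H^1$ on the functions with $\int Y_1h_2=\int Y_2h_1=\int Qh_2=\int h_1\partial_nQ=0$.

(c) There is a curve $\Phi(\alpha)=Q+\alpha Y+O(\alpha^2)$ in $H^1$, $-\infty<\alpha<\alpha_*$, such that $e^{it}\Phi(\alpha e^{\mu t})$ solves the deterministic equation. The branch $\alpha>0$ collapses at a finite value $\alpha_*$. The branch $\alpha<0$ scatters, so $\|\Phi(\alpha)\|_4\to0$ as $\alpha\to-\infty$.

The amplitude of the unstable mode is $a(h)=\int(Y_2h_1+Y_1h_2)\,dx$. After the components along $Y$ and $\bar Y$ are removed, fact (b) bounds the linear flow modulo the kernel. The kernel coefficients then have bounded time derivatives. Therefore

$$e^{t\mathcal L}h=e^{\mu t}a(h)Y+O\big((1+t)\|h\|_{H^1}\big),\qquad t\ge0. \tag{25}$$

The medium drives this mode through the Gaussian variable

$$\begin{gathered}G=\int_0^\infty\!\!\int e^{-\mu t}\,QY_1\,\xi\;dx\,dt,\\ \sigma^2=\langle G^2\rangle=\frac1{2\mu}\int m(k)\Big|\int e^{-ik\cdot x}QY_1\,dx\Big|^2dk .\end{gathered} \tag{26}$$

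The inner Fourier transform is analytic and not identically zero, so $\sigma>0$ for every admissible spectrum. In particular, $1/T\le|G|\le T$ with high probability.

For a quadratic correlator, by contrast, $\iint A(x-x')(QY_1)(x)(QY_1)(x')\,dx\,dx'=0$. This is because the zeroth and first moments of $QY_1$ vanish. The quadratic approximation thus discards exactly the part of the noise that decides the fate of the soliton.

To follow the nonlinear evolution, define

$$y=\int_0^te^{i(t-s)\Delta}\Big(-\tfrac12\varepsilon^2\gamma v\,ds+i\varepsilon\sum{}'g\,d\beta\Big).$$

Equation (5), applied to the martingale part of $e^{-it\Delta}y$, and Eq. (8) give $\|y\|_{H^1}\lesssim\eta b$. While $U\lesssim1$, we therefore have $\|y\|_{H^1}+\|z\|_X\lesssim\varepsilon^{4/5}$. The function $u=v-y$ satisfies, for each realization,

$$i\partial_tu+\Delta u+|u+y+z|^2(u+y+z)=0 .$$

By the polynomial bounds of Sec. III, its solution over a unit time depends smoothly on the initial value in $H^1$ and on $(y,z)$.

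Let $\tilde u$ be a deterministic solution, and put $d=e^{-it}(u-\tilde u)$ and $\rho=\|e^{-it}\tilde u-Q\|_{H^1}$. When $d$ and $\rho$ are small, smoothness gives, for $0\le s\le1$ and with all norms in $H^1$,

$$d(t+s)=e^{s\mathcal L}d(t)+O\Big(\big[\rho(t)+\|d(t)\|\big]\,\|d(t)\|+\varepsilon^{4/5}\Big). \tag{27}$$

First take $\tilde u=e^{it}Q$, and define $t_1$ by $e^{\mu t_1}=\varepsilon^{-2/5}$. Iterating Eq. (27) and using Eq. (25), we find for $t\le t_1$

$$\|d\|_{H^1}\lesssim\varepsilon^{4/5}e^{\mu t},\qquad \|d-a(d)Y\|_{H^1}\lesssim T^2\varepsilon^{4/5}\le\varepsilon^{7/10}.$$

The amplitude $a=a(e^{-it}\varphi-Q)$ differs from $a(d)$ by $O(\varepsilon^{4/5})$. Testing Eq. (4) against $Y$ gives

$$da=\big[\mu a+O(\varepsilon^{8/5}e^{2\mu t})\big]dt+\varepsilon\int QY_1\,dW\,dx+\varepsilon\,dM,$$

where the quadratic variation of $M$ grows at a rate $O(\varepsilon^{8/5}e^{2\mu t})$. We integrate this equation up to $t_1$:

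- The drift error contributes $O(\varepsilon^{4/5})$.
- By Doob's inequality, $|\int_0^{t_1}e^{-\mu t}dM|\le\varepsilon^{1/2}$ with high probability.
- Extending the Gaussian integral from $t_1$ to infinity changes $a(t_1)$ by a Gaussian variable of standard deviation $O(\varepsilon)$.

Hence, with high probability,

$$d(t_1)=\varepsilon^{3/5}GY+O(\varepsilon^{7/10}).$$

Next put $\alpha_t=\varepsilon Ge^{\mu t}$ and take $\tilde u=e^{it}\Phi(\alpha_t)$. The new difference satisfies $\|d(t_1)\|_{H^1}\lesssim\varepsilon^{7/10}$. Fix a small $\alpha_0>0$, and define $t_0$ by $|\alpha_{t_0}|=\alpha_0$. The sum of $\rho\lesssim|\alpha_t|$ over the unit steps up to $t_0$ is $O(\alpha_0)$. Equation (27) and the discrete Gronwall inequality then give

$$\|d(t)\|_{H^1}\lesssim\varepsilon^{7/10}e^{\mu(t-t_1)}=\varepsilon^{1/10}|\alpha_t/G|\lesssim\varepsilon^{1/20}.$$

A bounded number of further unit steps covers any compact interval $\mathcal J\subset(-\infty,\alpha_*)$ containing zero. For $t\le t_1$, both fields are within $O(\varepsilon^{2/5})$ of $e^{it}Q$. Thus, with high probability,

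$$\big\|\varphi(t)-e^{it}\Phi(\varepsilon Ge^{\mu t})\big\|_{L^2\cap L^4}\lesssim\varepsilon^{1/20}\quad\text{as long as }\varepsilon Ge^{\mu t}\in\mathcal J. \tag{28}$$

We now verify Eq. (22) at the time $t_0$. For $t\le t_0$, Eq. (28) gives

$$U=U_c+4c_1\alpha_t+O(\alpha_t^2+\varepsilon^{1/20}).$$

Here $H(0)=H_c=U_c/4$ and $J(0)=0$. Equation (18) then yields

$$\begin{aligned}J(t)&=-\frac{2c_1}{\mu}\,\alpha_t+O\big(\alpha_t^2+\varepsilon^{1/20}T\big),\\ I(t_0)&=I(0)+O\big(\alpha_0+\varepsilon^{1/20}T^2\big).\end{aligned}$$

Choose $\tau_0=-I(t_0)/[2J(t_0)]$. For fixed small $\alpha_0$, this number is bounded as $\varepsilon\to0$. Both $\tau_0$ and $U(t_0)-U_c$ have the sign of $G$. Furthermore,

$$\Psi(t_0)=\tau_0^2H(t_0)-\tfrac14I(t_0)\le\tau_0^2H_c-\tfrac18I(0).$$

Cases (i) and (ii) of Sec. V therefore apply to $G>0$ and $G<0$, respectively. This proves our second result.

**Fate of the soliton.** *Let $\varphi_0=Q$, and let the spectrum satisfy Eq. (3). With probability $1-O(\varepsilon^{1/100})$, Eq. (28) holds together with the following alternative. If $G>0$, the soliton collapses at a time*

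$$T^*=\frac1\mu\ln\frac1{\varepsilon G}+O(1). \tag{29}$$

*If $G<0$, it spreads along the scattering branch of $\Phi$ and does not collapse before $\varepsilon^{-1/100}$. In particular,*

$$\operatorname{Prob}\big(\text{collapse before }\varepsilon^{-1/100}\big)=\tfrac12+O(\varepsilon^{1/100}). \tag{30}$$

The moments follow from Eq. (28). Let

$$\varphi^{(n,n')}=\prod_{l=1}^{n}\varphi(x_l,t)\prod_{l=1}^{n'}\bar\varphi(x_{n+l},t),$$

and define $\Phi^{(n,n')}$ in the same way. The $L^2$ norm of this product in all its variables is fixed by $\mathcal N$, so the exceptional event contributes only $O(1/T)$. At the time $t=\mu^{-1}\ln(1/\varepsilon)+s$, with $s$ fixed, we obtain in that norm

$$\begin{aligned}\Big\langle\varphi^{(n,n')}\,\mathbf 1_{\{Ge^{\mu s}\in\mathcal J\}}\Big\rangle={}&\frac{e^{i(n-n')t}}{\sqrt{2\pi}\,\sigma e^{\mu s}}\int_{\mathcal J}\Phi^{(n,n')}(\alpha)\exp\Big(-\frac{\alpha^2}{2\sigma^2e^{2\mu s}}\Big)d\alpha\\&+O(\varepsilon^{1/100}).\end{aligned} \tag{31}$$

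The indicator selects realizations that have not yet reached collapse. Equation (31) holds for even and odd orders alike. It contains the mean field ($n=1$, $n'=0$) and the mutual coherence function ($n=n'=1$). The medium enters the limit only through the number $\sigma$.

## VII. Conclusion

We have shown that three-dimensional collapse persists in random media as rough as the Kolmogorov 5/3 law, even though the Hamiltonian is pumped at an infinite rate. We have also obtained the weak-noise statistics of the exact fundamental soliton for every spectrum obeying Eq. (3). The spreading found for the quadratic correlator [5] does not describe a general medium: asymptotically, half of the realizations spread and half collapse.

The results have definite limits. The soliton statistics are asymptotic in the noise amplitude, whereas the formulas of Ref. [5] hold at any amplitude for their special correlator. We have not treated times beyond $\varepsilon^{-1/100}$, and the exponents have not been optimized. Equation (17) requires $\nu\ge5/3$. The two-dimensional case is not covered, because its virial identity does not control $\int U\,dt$. The fate of an exactly stationary vortex soliton also remains open.

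## Appendix: estimate of the radiation field

We prove Eq. (9). Multiplying $z$ and $v$ by the bounded factor $e^{\varepsilon^2\gamma t/2}$ removes the damping from Eq. (6). For $s,t\in[0,T]$, put $Z(s,t)=e^{i(t-s)\Delta}z(s)$ and $f_K=z+S_Kv$. Then Eq. (6) becomes

$$Z(s,t)=i\varepsilon\sum_K\int_0^se^{i(t-s')\Delta}f_K(s')\,dW_K(s'), \tag{A1}$$

and $Z$ is a martingale in $s$.

Let $|\cdot|_q$ be the $L^q$ norm in the realization and in $x$ jointly, and let $w_L=L+|x|$. Define

$$\mathcal A(z)=\Big\langle\sup_s\|z\|^q\Big\rangle^{1/q}+\sup_{L,s,t}L^{1/12}\,|w_LP_LZ(s,t)|_q .$$

We show that the right-hand side of Eq. (A1) defines a process whose norm $\mathcal A$ is $\lesssim\varepsilon T^{3/2}(\mathcal A(z)+[v])$. For the first term of $\mathcal A$, this is the Burkholder inequality in $L^2$.

For the second term, apply the Burkholder inequality at each $x$, followed by the Minkowski inequality. With $\tau=t-s'$, the square of the weighted norm of the right-hand side is at most a constant times

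$$\varepsilon^2\sum_K\int_0^Tds'\,\Big|\,w_L^2\int m_K(k)\,\big|P_Le^{i\tau\Delta}(e^{ik\cdot x}f_K)\big|^2dk\,\Big|_{q/2}. \tag{A2}$$

Put $f=e^{i\tau\Delta}f_K=Z(s',t)+e^{i\tau\Delta}S_Kv$. Galilean invariance gives

$$\big|P_Le^{i\tau\Delta}(e^{ik\cdot x}f_K)\big|(x)\le(\kappa_L*|f|)(x-2\tau k),$$

where $\kappa_L$ is the modulus of the kernel of $P_L$. Convolution with $\kappa_L$ is bounded, uniformly in $L$, in all the weighted spaces used below.

If $K\le L/8$, the term $S_Kv$ does not contribute, and only wave numbers of $Z$ comparable to $L$ matter. Also $w_L(x)\lesssim T\,w_L(x-2\tau k)$. These shells therefore contribute $\lesssim\varepsilon^2T^3L^{-1/6}\mathcal A(z)^2$ to Eq. (A2).

If $K>L/8$, we use $w_L(x)\lesssim w(x-2\tau k)+TK$ and treat the two terms separately. For the first term, $|wZ|_q\lesssim\mathcal A(z)$, and Bernstein's inequality gives

$$\|we^{i\tau\Delta}S_Kv\|_q^2\lesssim T^2K^{5/4}\|wv\|^2 .$$

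The contribution of this term from shell $K$ is thus $\lesssim\varepsilon^2T^3K^{-5/12}(\mathcal A(z)+[v])^2$.

For the second term, let $K\ge2$. The $k$ integral is a convolution with a measure of mass $O(K^{-5/3})$ and density $O(K^{-14/3}|\tau|^{-3})$. Let $p=3(1-2/q)$, so that $1<p<3$. We have

$$|f|_q^2\lesssim K^{p/4}(\mathcal A(z)+[v])^2,\qquad \langle\|f\|^q\rangle^{1/q}\lesssim\mathcal A(z)+[v].$$

Young's inequality then bounds the contribution by $\varepsilon^2T^2(\mathcal A(z)+[v])^2$ times

$$K^{2-5/3}\int_{\mathbb R}\min\big(K^{p/4},\,(K|\tau|)^{-p}\big)\,d\tau\lesssim K^{1/3}K^{(p-5)/4}\le K^{-1/6}.$$

For $K=1$ the time integral is simply $O(T)$. Summing over $K>L/8$, we find that Eq. (A2) is $\lesssim\varepsilon^2T^3L^{-1/6}(\mathcal A(z)+[v])^2$, as claimed.

Since $\varepsilon T^{3/2}$ is small, Eq. (A1) is a contraction in the norm $\mathcal A$. Its solution satisfies $\mathcal A(z)\lesssim\varepsilon T^{3/2}[v]$.

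Finally, $P_LZ(s,t)$ solves the free Schrödinger equation in $t$ and has wave numbers $O(L)$. Bernstein's inequality in $x$ and the Sobolev inequality on time intervals of length $L^{-2}$ give

$$\|w_LP_Lz(s)\|_\infty\le\sup_t\|w_LP_LZ(s,t)\|_\infty\lesssim L^{5/q}\,\|w_LP_LZ(s,\cdot)\|_{L^q((0,T)\times\mathbb R^3)} .$$

By Doob's inequality in $s$,

$$\Big\langle\sup_s\|w_LP_Lz(s)\|_\infty^q\Big\rangle^{1/q}\lesssim T^{1/q}L^{1/20-1/12}\,\mathcal A(z).$$

This is summable over dyadic $L$. Since $\|\nabla P_Lz\|_\infty\lesssim L\|P_Lz\|_\infty$, the sum controls both $\|wz\|_\infty$ and $\|\nabla z\|_\infty$. The series converges uniformly in $s$, which gives continuity in $X$ and completes the proof of Eq. (9).
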